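\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mm}{\boldsymbol m}
\newcommand{\ee}{\boldsymbol e}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newcommand{\Bern}{\mathscr B_N^*}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Normality and the AT property]
{Normality and the AT Property for Hahn-Like and Jacobi-Like Multiple
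Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study normality and perfectness for the Hahn-like weights of Ma\~nas and
the Jacobi-like weights of Wolfs. Both systems have \(q\) weights and
parameters \(A_1,\ldots,A_q\), \(\beta_1,\ldots,\beta_q\). First, we evaluate
the Hahn-like moment determinant of every near-diagonal multi-index as a
product. This gives a necessary and sufficient condition for normality,
removes the pole-separation hypothesis, and leads to a formula for the type-I
components that allows coincident poles.

Second, we treat arbitrary multi-indices. Suppose that the \(\beta_j\) are
distinct, exceed the second largest \(A_h\), and exceed the largest \(A_h\)
minus one. Then the Jacobi-like and Laguerre-I-like systems are AT systems,
and hence perfect, for every \(q\). The Hahn-like system is AT at all
near-diagonal multi-indices, and at all multi-indices when \(q=2\). For two
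weights the parameter condition is also necessary. For every \(q\ge3\) the
Hahn-like system can fail to be perfect under this condition, already at a
multi-index whose entries differ by two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A system of weights is perfect when its multiple orthogonality problems are
uniquely solvable at every multi-index. For the classical multiple Hahn
weights this follows from the algebraic Chebyshev (AT) property
\cite{ACVA}. Wolfs \cite{Wolfs} studied Jacobi-like weights whose moments are
quotients of Pochhammer symbols. Ma\~nas \cite{Manas} discretized them with
the Bernstein kernel and derived an Askey-type scheme from the resulting
Hahn-like system. The explicit formulas of \cite{Manas} concern near-diagonal
multi-indices. Normality and the type-I components are obtained there when
certain strings of poles are disjoint and certain residues are nonzero
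\cite[Theorem~4.6 and Corollary~4.10]{Manas}. That paper leaves open normality
outside this domain, the case of coincident poles, and perfectness by way of
the AT property.

More is known for the continuous weights. For \(q=2\), Lima and Loureiro
\cite{LL1,LL2} established the Nikishin property, which implies the AT
property, under conditions that hold when every \(\beta_j\) exceeds every
\(A_h\). For general \(q\), Wolfs proved the AT property at near-diagonal
multi-indices \(\mm\), assuming among other things that each difference
\(\beta_h-A_h\) is an integer or is larger than \(|\mm|-1\)
\cite[Proposition~2.3]{Wolfs}. In the mixed-type extension
\cite{ManasMixed}, near-diagonal moment determinants are evaluated, the AT
statement for the Jacobi weights is again near-diagonal, and the full AT
property appears as a hypothesis. Positivity of minors of moment matrices
and of bidiagonal factors is studied in \cite{PSZ,Lima,ManasMarkov}. Those
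results concern the moments of the weights, whereas the AT property concerns
their values.

Our aim is to answer the three questions of \cite{Manas} for the Hahn-like
system and its Jacobi-like limit. The argument has three stages.

The first stage is algebraic. Multiplication by the lattice variable acts
triangularly on a Newton basis of rational functions. This yields the exact
near-diagonal determinant (Theorem~\ref{thm:det}). It shows that the
nonvanishing hypothesis of \cite{Manas} is necessary, and that pole separation
can be replaced by \(\beta_i\ne\beta_j\). Theorem~\ref{thm:typeI} then gives
the type-I components at every normal near-diagonal multi-index.

The second stage proves the AT property on an explicit open parameter domain.
We arrange the polynomial multiples of the weights in one sequence and prove
that this sequence is a totally positive kernel. The cyclic parameter shifts
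that define the sequence are those of the branched continued fractions in
\cite{PSZ,Lima}. The additional step is a contraction argument, based on
Birkhoff's theorem \cite{Birkhoff}, which turns a contiguous relation into
pointwise total positivity. We obtain the AT property at all multi-indices for
the Jacobi-like and Laguerre-I-like systems with any \(q\), and for the
Hahn-like and Meixner-II-like systems with \(q=2\). For any \(q\), the
Hahn-like system is AT near the diagonal
(Theorems~\ref{thm:Jacobi} and \ref{thm:Hahn},
Proposition~\ref{prop:confluent}).

The third stage concerns sharpness. One would like the Hahn-like system to be
perfect whenever the hypotheses of \cite{Manas} hold. This is false for every
\(q\ge2\), and for \(q\ge3\) it is false even where the Jacobi-like system is
AT (Theorem~\ref{thm:failure}). Our parameter domain is exactly the AT domain
when \(q=2\). For \(q\ge3\) we prove its necessity for the Jacobi-like system
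only under an additional restriction (Theorem~\ref{thm:necessity}).

Section~\ref{sec:notation} introduces the weights and the terminology.
Sections~\ref{sec:normality}, \ref{sec:AT}, and \ref{sec:sharp} carry out the
three stages, and Section~\ref{sec:conclusions} records what remains open.

\section{Notation and the two systems of weights}
\label{sec:notation}

This section recalls the weights of \cite{Wolfs,Manas} and defines the
properties to be studied. Throughout, \(q\ge2\) and \(0<A_h<\beta_h\) for
\(1\le h\le q\). For \(\mm\in\Nzero^q\) we put \(d=|\mm|=m_1+\cdots+m_q\). An
index \(j\) is \emph{active} if \(m_j>0\), and \(\mm\) is \emph{near-diagonal}
if its entries differ by at most one. Rising and falling factorials are
written \((a)_r\) and \(\fall{a}{r}\), and \(\ee_j\) is the \(j\)-th coordinate
vector.

\subsection{The weights}

The Jacobi-like weight \(\omega_j\) is the density of a product of independent
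beta variables with parameters \((A_h,\beta_h+\delta_{h,j}-A_h)\),
\(1\le h\le q\). Such densities are positive and continuous on \((0,1)\). The
Hahn-like weight on \(\{0,\ldots,N\}\) is \(v_j=\Bern\omega_j\), where
\[
 (\Bern f)(k)=\binom Nk\int_0^1x^k(1-x)^{N-k}f(x)\dd x,
 \qquad
 \sum_{k=0}^N\fall kr(\Bern f)(k)=\fall Nr\int_0^1x^rf(x)\dd x .
\]
Put \(H(r)=\prod_h(A_h)_r/(\beta_h)_r\) and \(H_N(r)=\fall NrH(r)\). The
rescaled weights \(\widetilde\omega_j=\omega_j/\beta_j\) and
\(\widetilde v_j=v_j/\beta_j\) satisfy
\begin{equation}
 \int_0^1x^r\widetilde\omega_j(x)\dd x=\frac{H(r)}{r+\beta_j},
 \qquad
 \sum_{k=0}^N\fall kr\widetilde v_j(k)=\frac{H_N(r)}{r+\beta_j}.
 \label{eq:moments}
\end{equation}
The weights are symmetric in the \(A_h\), and a permutation of the \(\beta_j\)
permutes them. We may therefore relabel the two parameter lists independently.

\subsection{Normality and the AT property}

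Let \(w_1,\ldots,w_q\) be weights on an interval or on a set of integers, and
let \(L_{\mm}\) be the span of the \(d\) functions \(x^\ell w_j(x)\) with
\(0\le\ell<m_j\). On \(\{0,\ldots,N\}\) we always assume \(d\le N+1\).

\begin{definition}
The multi-index \(\mm\) is \emph{normal} if the matrix \(\mathcal M_{\mm}\) of
moments of orders \(0,\ldots,d-1\) of these functions is nonsingular. The
system is \emph{AT at} \(\mm\) if the determinant of their values at
\(x_1<\cdots<x_d\) is nonzero, with a sign independent of the points. The
system is \emph{perfect} if every multi-index is normal, and it is an
\emph{AT system} if it is AT at every multi-index.
\end{definition}

A kernel is \emph{totally nonnegative} (TN) or \emph{totally positive} (TP) if
all its minors are nonnegative or positive, respectively. We use the
Cauchy--Binet formula for sums and for integrals \cite{Karlin}. It expresses
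\(\det\mathcal M_{\mm}\) as a sum or integral of the above determinant against
a Vandermonde determinant. Hence the AT property at \(\mm\) implies normality.

Write \(A_{(1)}\le\cdots\le A_{(q)}\) for the ordered \(A_h\). Our parameter
condition is
\begin{equation}
 \beta_1,\ldots,\beta_q\ \text{are distinct},\qquad
 \min_j\beta_j>\max\{A_{(q-1)},\,A_{(q)}-1\}.
 \tag{P}\label{P}
\end{equation}

Given \(\mm\), the \emph{standard labelling} is one with
\(m_1\ge\cdots\ge m_q\) and \(A_1\le\cdots\le A_q\). In this labelling we put
\[
 a_{q\ell+j-1}=A_j+\ell,\qquad b_{q\ell+j-1}=\beta_j+\ell,\qquad
 I_{\mm}=\{q\ell+j-1:1\le j\le q,\ 0\le\ell<m_j\}.
\]
If \(\mm\) is near-diagonal, then \(I_{\mm}=\{0,\ldots,d-1\}\).

\section{Near-diagonal normality and the type-I components}
\label{sec:normality}

In this section we compute the near-diagonal determinant and solve the type-I
problem whenever that determinant is nonzero. We then pass to four limits of
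the Hahn-like system.

\subsection{The moment determinant}

Define
\[
 U(r)=(N-r)\prod_h(r+A_h),\qquad V(r)=\prod_h(r+\beta_h),\qquad
 (Tf)(r)=rf(r)+\frac{U(r)}{V(r)}f(r+1).
\]
Since \(k\fall kr=r\fall kr+\fall k{r+1}\) and
\(H_N(r+1)=H_N(r)U(r)/V(r)\), formula \eqref{eq:moments} gives, for every
polynomial \(B\),
\begin{equation}
 \sum_{k=0}^N\fall krB(k)\widetilde v_j(k)
 =H_N(r)\,B(T)\frac1{r+\beta_j}.
 \label{eq:T}
\end{equation}
Put \(Q_{\mm}(r)=\prod_h(r+\beta_h)_{m_h}\), and let \(\mathcal R_{\mm}\) be the
space of functions \(p/Q_{\mm}\) with \(\deg p<d\). This space was used in
\cite[Lemma~2.2]{Wolfs} and in \cite{Manas}.

\begin{theorem}[Exact near-diagonal normality]
\label{thm:det}
Let \(\mm\) be near-diagonal. For the weights \(\widetilde v_j\),
\begin{equation}
 \det\mathcal M_{\mm}
 =\pm\prod_{r=0}^{d-1}\frac{r!\,H_N(r)}{Q_{\mm}(r)}\;
 \prod_{i<j}(\beta_i-\beta_j)^{\min\{m_i,m_j\}}\;
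 \prod_{j=1}^q\prod_{t=1}^{m_j-1}U(-\beta_j-t)^{m_j-t}.
 \label{eq:det}
\end{equation}
Consequently, \(\mm\) is normal if and only if
\begin{equation}
 \text{the active \(\beta_j\) are distinct, and }
 A_h-\beta_j\notin\{1,\ldots,m_j-1\}\text{ for all }h,j.
 \label{eq:normal}
\end{equation}
In that case the functions \(T^\ell(r+\beta_j)^{-1}\), \(0\le\ell<m_j\), form a
basis of \(\mathcal R_{\mm}\).
\end{theorem}

\begin{proof}
Use the standard labelling and put \(e_i(r)=1/\prod_{t=0}^i(r+b_t)\). Then
\(e_0,\ldots,e_{d-1}\) is a basis of \(\mathcal R_{\mm}\), whether or not the
\(b_t\) are distinct. If \(\deg p\le i\), Newton's expansion of \(p\) shows that
\(pe_i-p(-b_i)e_i\) is a combination of \(e_0,\ldots,e_{i-1}\). We apply this
to the two identities
\[
 \frac1{r+\beta_j}=\prod_{h<j}(r+\beta_h)\,e_{j-1},\qquad
 Te_i=\Bigl(r\prod_{t=i+1}^{i+q}(r+b_t)+U(r)\Bigr)e_{i+q}.
\]
The last polynomial has degree at most \(q\), because its terms of degree
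\(q+1\) cancel. Its value at \(-b_{i+q}\) is \(U(-b_{i+q})\). By induction on
\(\ell\),
\[
 T^\ell\frac1{r+\beta_j}
 =\prod_{h<j}(\beta_h-\beta_j)\prod_{t=1}^{\ell}U(-\beta_j-t)\;e_{q\ell+j-1}
 +\text{a combination of earlier }e_i .
\]
Since \(I_{\mm}=\{0,\ldots,d-1\}\), the transition matrix is triangular. The
product of its diagonal entries gives the last two products in
\eqref{eq:det}.

The polynomial \(Q_{\mm}e_i\) is monic of degree \(d-1-i\). Hence
\(\det[e_i(r)]_{0\le r,i<d}=\pm\prod_{r<d}r!/Q_{\mm}(r)\), by Vandermonde's
formula. Replacing moments by factorial moments does not change
\(\det\mathcal M_{\mm}\), so \eqref{eq:T} gives \eqref{eq:det}. Finally,
\(H_N(r)>0\) for \(r\le N\) and \(N+\beta_j+t>0\), which gives
\eqref{eq:normal}.
\end{proof}

For the Jacobi-like weights the same statement and proof apply with \(H\) in
place of \(H_N\), with \(U(r)=\prod_h(r+A_h)\), and with
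\((Tf)(r)=U(r)f(r+1)/V(r)\); compare \cite{ManasMixed}.

\subsection{Type-I components with coincident poles}

Let \(\mm\) be near-diagonal and normal, and put
\(\varphi(r)=-(-r)_{d-1}/Q_{\mm}(r)\). By Theorem~\ref{thm:det}, there are
unique polynomials \(B_j\) with \(\deg B_j<m_j\) and
\(\varphi=\sum_jB_j(T)(r+\beta_j)^{-1}\). By \eqref{eq:T},
\(\sum_jB_j\widetilde v_j\) has factorial moments \(H_N(r)\varphi(r)\). It is
therefore the type-I form, normalized as in \cite[Theorem~4.4]{Manas}.

If some \(m_h=0\), the active \(B_j\) are the constants
\(\Res_{r=-\beta_j}\varphi\). Otherwise, define
\[
 E_{j,s}(r)=\frac{\fall{(k-r-1)}s}{r+\beta_j+s}
 \prod_{t=0}^s\frac{V(r+t)}{U(r+t)},\qquad
 Z_{j,s}=\{-\beta_h-K:1\le h\le q,\ s+1-\delta_{h,j}\le K<m_h\},
\]
where \(K\) is an integer.

\begin{theorem}[Type-I components without pole separation]
\label{thm:typeI}
Let \(\mm\) be near-diagonal and normal, with all entries positive. If
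\(U(-\beta_j)\ne0\), then
\begin{equation}
 B_j(k)=\frac{U(-\beta_j)}{V'(-\beta_j)}\sum_{s=0}^{m_j-1}\
 \sum_{z\in Z_{j,s}}\Res_{r=z}\varphi(r)E_{j,s}(r).
 \label{eq:typeI}
\end{equation}
If \(U(-\beta_j)=0\), then
\(B_j(k)=V'(-\beta_j)^{-1}\sum_{s<m_j}
\Res_{r=-\beta_j-s}\varphi(r)E_{j,s}(r)U(r+s)\).
\end{theorem}

\begin{proof}
Assume first that \(U\) has no zero in
\(\mathcal P=\bigcup_h(-\beta_h+\Z)\). Let \(\langle\psi\rangle\) be the sum of
the residues of a rational function \(\psi\) at the points of \(\mathcal P\).
This sum is invariant under \(r\mapsto r+1\). For \(f\) in the span of the
\(e_i\), put \(\Lambda f=\sum_{s\ge0}\langle fE_{j,s}\rangle\). Only finitely
many terms are nonzero, since for large \(s\) the factors \(V(r+t)\) cancel the
denominator of \(f\). We have
\[
 \frac{U(r-1)}{V(r-1)}E_{j,s}(r-1)=
 \begin{cases}
 (k-r)E_{j,s-1}(r),&s\ge1,\\
 (r-1+\beta_j)^{-1},&s=0.
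 \end{cases}
\]
The function \(f/(r-1+\beta_j)\) is \(O(r^{-2})\) and has all its poles in
\(\mathcal P\), so its residues sum to zero. Therefore
\[
 \Lambda(Tf)=\sum_{s\ge0}\langle rfE_{j,s}\rangle
 +\sum_{s\ge1}\langle(k-r)fE_{j,s-1}\rangle=k\,\Lambda f .
\]
For \(f=(r+\beta_i)^{-1}\), a pole in \(\mathcal P\) survives only if \(s=0\)
and \(i=j\). Hence \(\Lambda f=\delta_{i,j}V'(-\beta_j)/U(-\beta_j)\), and so
\(\Lambda\varphi=B_j(k)V'(-\beta_j)/U(-\beta_j)\). The poles of
\(\varphi E_{j,s}\) in \(\mathcal P\) lie in \(Z_{j,s}\), which is empty for
\(s\ge m_j\). This proves \eqref{eq:typeI} for a dense set of parameters.

The polynomial \(B_j\) depends continuously on the parameters where \(\mm\) is
normal. Let \(z=-\beta_h-K\in Z_{j,s}\) and \(0\le t\le s\). Then
\(1\le K-t\le m_h-1\), unless \(h=j\) and \(K=t=s\). Apart from that case,
\(U(z+t)\ne0\) by \eqref{eq:normal}. If \(U(-\beta_j)\ne0\), the inner sum in
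\eqref{eq:typeI} is thus an integral over a contour that separates \(Z_{j,s}\)
from the zeros of \(U(r)\cdots U(r+s)\). It is continuous in the parameters,
and \eqref{eq:typeI} follows.

If \(U(-\beta_j)=0\), the same inequalities show that \(-\beta_j-s\) differs
from all the other points listed in \(Z_{j,s}\). For nearby generic parameters
it is a simple pole, and its contribution to \eqref{eq:typeI} is the stated
residue. The remaining contributions tend to zero with \(U(-\beta_j)\).
\end{proof}

For simple poles, \eqref{eq:typeI} is the formula of
\cite[Corollary~4.7]{Manas}. The Jacobi-like version has \(x^s\) in place of
\(\fall{(k-r-1)}s\), and the same proof. In both versions, the leading
coefficient of \(B_j\) decides normality one step away from the near-diagonal
range.

\begin{corollary}[Adjacent multi-indices]
\label{cor:adjacent}
Under the hypotheses of Theorem~\ref{thm:typeI}, let \(m_j=\min_hm_h=s+1\) and
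\(U(-\beta_j)\ne0\). Then \(\mm-\ee_j\) is normal if and only if the function
\[
 G(c)=\frac{(c)_{d-1}}{U(-c)U(1-c)\cdots U(s-c)}
\]
has nonzero divided difference at the nodes \(\beta_j+s\) and
\(\beta_h+s+1\), where \(h\) runs over the indices with \(m_h=s+2\).
\end{corollary}

\begin{proof}
A null vector of \(\mathcal M_{\mm-\ee_j}\) solves the homogeneous type-I
problem for \(\mm\), so it is a multiple of \((B_1,\ldots,B_q)\). Thus
\(\mm-\ee_j\) is normal exactly when \(\deg B_j=s\). In \eqref{eq:typeI}, put
\(c=-r\). The coefficient of \(k^s\) is then a nonzero multiple of the stated
divided difference.
\end{proof}

\subsection{The unreflected limits}

Let \(X\in\{\mathrm K,\mathrm{MII},\mathrm{CII},\mathrm{LI}\}\) denote the
Kravchuk-, Meixner-II-, Charlier-II-, or Laguerre-I-like system of
\cite{Manas}. Their rescaled weights have moments \(H_X(r)/(r+\beta_j)\) for
\(j<q\) and \(H_X(r)\) for \(j=q\); in the three discrete cases these are
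factorial moments. Here \(H_X(0)=1\) and
\(H_X(r+1)/H_X(r)=U_X(r)/\prod_{j<q}(r+\beta_j)\), where
\[
 U_{\mathrm K}=c(N-r)\prod_{h<q}(r+A_h),\quad
 U_{\mathrm{MII}}=\tau\prod_{h\le q}(r+A_h),\quad
 U_{\mathrm{CII}}=a\prod_{h<q}(r+A_h),\quad
 U_{\mathrm{LI}}=\prod_{h\le q}(r+A_h),
\]
with \(0<c<1\) and \(\tau,a>0\). Put \(\kappa_{\mathrm K}=1-c\),
\(\kappa_{\mathrm{MII}}=1+\tau\), and
\(\kappa_{\mathrm{CII}}=\kappa_{\mathrm{LI}}=1\).

\begin{corollary}[Normality of the unreflected limits]
\label{cor:limits}
For near-diagonal \(\mm\),
\[
 \det\mathcal M^X_{\mm}=\pm\kappa_X^{\binom{m_q}2}
 \prod_{r=0}^{d-1}\frac{r!\,H_X(r)}{\prod_{j<q}(r+\beta_j)_{m_j}}
 \prod_{i<j<q}(\beta_i-\beta_j)^{\min\{m_i,m_j\}}
 \prod_{j<q}\prod_{t=1}^{m_j-1}U_X(-\beta_j-t)^{m_j-t}.
\]
Thus \(\mm\) is normal exactly when \eqref{eq:normal} holds for the \(\beta_j\)
with \(j<q\) and the \(A_h\) occurring in \(U_X\).
\end{corollary}

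\begin{proof}
In \eqref{eq:det}, multiply the \(m_q\) columns of the last weight by
\(\beta_q\) and let \(\beta_q\to\infty\). Take \(A_q=c\beta_q\) for
\(X=\mathrm K\), and \(N=\tau(\beta_q-A_q)\) for \(X=\mathrm{MII}\). The matrix
tends to \(\mathcal M^X_{\mm}\). Also \(U(r)/\beta_q\to U_X(r)\) and
\(|U(-\beta_q-t)|\sim\kappa_X\beta_q^{q+1}\). The total exponent of \(\beta_q\)
is
\[
 m_q-dm_q+(q+1)\binom{m_q}2+\sum_{j<q}\Bigl[\min\{m_j,m_q\}+\binom{m_j}2\Bigr]
 =\sum_{j<q}\binom{|m_j-m_q|}2=0 .
\]
The case \(\mathrm{CII}\) follows from \(\mathrm{MII}\) with \(\tau=a/A_q\) and
\(A_q\to\infty\). For \(\mathrm{LI}\), divide row \(r\) by \(\tau^r\) and column
\((j,\ell)\) by \(\tau^\ell\), and let \(\tau\to\infty\).
\end{proof}

By continuity of matrix inversion, the suitably normalized type-I components
converge along these limits whenever the limiting multi-index is normal. Pole
separation is not needed for this convergence.

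\section{Total positivity and the AT property}
\label{sec:AT}

We first prove a criterion for the total positivity of a periodic kernel. We
then apply it to the continuous and to the discrete weights.

\subsection{A criterion for periodic kernels}

Let \(\Omega\subset(0,\infty)\). Consider positive functions \(F_n^M\) on
\(\Omega\), for \(n,M\in\Nzero\), and positive constants \(\sigma_n^M\) and
\(\epsilon_n^M\) that are \(q\)-periodic in \(n\). Assume that
\begin{equation}
 F^M_{n+q}(x)=xF^M_n(x),\qquad
 F_n^M=\sigma_n^MF_{n+1}^M+\epsilon_n^MF_n^{M+1},
 \label{eq:periodic}
\end{equation}
and put \(S_M=\sigma_0^M\cdots\sigma_{q-1}^M\).

We use Birkhoff's theorem \cite{Birkhoff} in the following form. Give the
positive vectors the projective distance
\(\max_{n,n'}\log\frac{u_nv_{n'}}{u_{n'}v_n}\). Let \(P\) be a positive matrix
whose cross-ratios \(P_{ni}P_{n'i'}/(P_{n'i}P_{ni'})\) are at most
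\(e^\Delta\). Then the image of \(P\) has diameter at most \(\Delta\), and \(P\)
contracts distances by the factor \(\tanh(\Delta/4)\).

\begin{lemma}[Total positivity from a contiguous relation]
\label{lem:TP}
If \(\inf_M(M+1)S_M>0\), then the kernel \((n,x)\mapsto F_n^M(x)\) is TP on
\(\Nzero\times\Omega\) for every \(M\).
\end{lemma}

\begin{proof}
\emph{Expansion.} Fix \(M\) and \(x\). Put
\(\pi_n=\sigma_0^M\cdots\sigma_{n-1}^M\) and \(y_M=S_Mx\). By
\eqref{eq:periodic}, the positive sequence \(\pi_nF_n^M(x)\) is strictly
decreasing, and it is multiplied by \(y_M\) when \(n\) increases by \(q\).
Hence \(y_M<1\), and the sequence tends to zero. Telescoping gives
\begin{equation}
 F_n^M=\sum_{i\ge0}K_M(n,i)F_i^{M+1},\qquad
 K_M(n,i)=\pi_n^{-1}\,\mathbf 1_{\{n\le i\}}\,\pi_i\epsilon_i^M .
 \label{eq:expansion}
\end{equation}
The matrix \(K_M\) is TN, being a positive diagonal rescaling of the upper
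triangular matrix of ones.

A sequence with \(u_{n+q}=xu_n\) is determined by \((u_0,\ldots,u_{q-1})\). On
such sequences \(K_M\) converges and acts by the positive matrix
\[
 P_M(n,i)=\frac{\pi_i\epsilon_i^M}{(1-y_M)\pi_n}\times
 \begin{cases}1,&i\ge n,\\ y_M,&i<n,\end{cases}
 \qquad 0\le n,i<q .
\]
Its cross-ratios are at most \(1/y_M\). Its contraction factor is therefore at
most \((1-\sqrt{y_M})/(1+\sqrt{y_M})\le e^{-\sqrt{y_M}}\).

\emph{Nonnegativity.} The kernel \(z_n(x)=x^{n/q}\) is TP and satisfies
\(z_{n+q}=xz_n\). By Cauchy--Binet, \(\widetilde F=K_0K_1\cdots K_Lz\) is TN.
On the other hand, \(F^0=K_0K_1\cdots K_LF^{L+1}\). For fixed \(x\), the
projective distance between the first \(q\) entries of \(\widetilde F(x)\) and
those of \(F^0(x)\) is at most
\[
 \log(1/y_L)\,\exp\Bigl(-\sum_{M<L}\sqrt{y_M}\Bigr).
\]
This tends to zero as \(L\to\infty\), because \(y_M\ge c/(M+1)\) for some
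\(c=c(x)>0\). Thus \(\widetilde F_n(x)/\widetilde F_0(x)\to F_n^0(x)/F_0^0(x)\)
for all \(n\) and \(x\), and \(F^0\) is TN. The same argument applies to every
\(F^M\).

\emph{Strict positivity.} Fix \(x_1<\cdots<x_d\). For a set \(I\subset\Nzero\)
with \(d\) elements, let \(D^M(I)\) be the corresponding minor of \(F^M\). Apply
Cauchy--Binet to \eqref{eq:expansion} and keep a single term, in which the
minor of \(K_M\) is triangular. This gives
\begin{equation}
 D^M(I)\ge\prod_{i\in I}\epsilon_i^M\;D^{M+1}(I),\qquad
 D^M(I)\ge\sigma_n^M\prod_{i\in I'}\epsilon_i^M\;D^{M+1}(I').
 \label{eq:moves}
\end{equation}
In the second inequality \(n\in I\), \(n+1\notin I\), and \(I'\) is obtained
from \(I\) by replacing \(n\) with \(n+1\). Moving the largest element first,
finitely many such replacements turn \(I\) into
\(J=\{qL,q(L+1),\ldots,q(L+d-1)\}\), where \(qL\ge\max I\). For every \(M\),
\[
 D^M(J)=\prod_ix_i^LF_0^M(x_i)\prod_{i<j}(x_j-x_i)>0 .
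\]
Hence \(D^M(I)>0\) for every \(M\).
\end{proof}

\subsection{The Jacobi-like system}

Assume \eqref{P}, fix \(\mm\), and use the standard labelling. Then
\begin{equation}
 b_p>a_n\qquad\text{whenever }p>n .
 \label{eq:ba}
\end{equation}
To see this, write \(n=q\ell+h-1\) and \(p=q\ell'+j-1\). If \(\ell'>\ell\), then
\(b_p-a_n\ge\beta_j+1-A_q>0\). If \(\ell'=\ell\), then \(h<q\) and
\(b_p-a_n\ge\beta_j-A_{q-1}>0\).

For \(p>n\), let \(f_{n,p}\) be the density of a product of independent beta
variables with parameters \((a_{n+i},b_{p+i}-a_{n+i})\), \(0\le i<q\). Its
moments are \(\prod_{i<q}(a_{n+i})_r/(b_{p+i})_r\). Increasing \(n\) by one
multiplies them by \((r+a_n)/a_n\), and increasing \(p\) by one multiplies them
by \(b_p/(r+b_p)\). Comparing moments, we obtain
\begin{gather}
 f_{n,p}=\frac{a_n}{b_p}f_{n+1,p+1}+\Bigl(1-\frac{a_n}{b_p}\Bigr)f_{n,p+1},
 \qquad
 f_{n+q,p+q}=\prod_{i<q}\frac{b_{p+i}}{a_{n+i}}\;xf_{n,p},
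 \label{eq:contiguous}\\
 \int_0^1x^rf_{n,n+1}(x)\dd x
 =H(r)\prod_{i<n}\frac{r+a_i}{a_i}\prod_{i\le n}\frac{b_i}{r+b_i}.
 \label{eq:flag}
\end{gather}

\begin{theorem}[The Jacobi-like system is AT]
\label{thm:Jacobi}
Under \eqref{P}, the kernel \((n,x)\mapsto f_{n,n+1}(x)\) is TP on
\(\Nzero\times(0,1)\), and the functions \(f_{n,n+1}\) with \(n\in I_{\mm}\) form
a basis of \(L_{\mm}\). In particular, for every \(q\) the Jacobi-like weights
form an AT system, and the system is perfect.
\end{theorem}

\begin{proof}
Put \(F^M_{q\ell+i}=x^\ell f_{i,i+M+1}\) for \(0\le i<q\). By
\eqref{eq:contiguous}, the relations \eqref{eq:periodic} hold with
\begin{equation}
 \epsilon_i^M=1-\frac{a_i}{b_{i+M+1}}\quad(i<q),\qquad
 \sigma_i^M=\frac{a_i}{b_{i+M+1}}\quad(i<q-1),\qquad
 \sigma_{q-1}^M=\prod_{i<q-1}\frac{b_{i+M+1}}{a_i}.
 \label{eq:Jacobi-coefficients}
\end{equation}
These constants are positive by \eqref{eq:ba}, and \(S_M=1\).
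Lemma~\ref{lem:TP} shows that \(F^0\) is TP. Each \(F_n^0\) is a positive
multiple of \(f_{n,n+1}\), which proves the first assertion.

The \(\beta_j\) are distinct, so partial fractions in \eqref{eq:flag} show that
\(f_{j-1,j}\) is a linear combination of \(\omega_1,\ldots,\omega_j\). Since
\(m_1\ge\cdots\ge m_q\), it follows that \(x^\ell f_{j-1,j}\in L_{\mm}\) for
\(\ell<m_j\). Thus the \(d\) functions \(F_n^0\), \(n\in I_{\mm}\), lie in
\(L_{\mm}\). Their determinant is positive at any increasing points, so they
form a basis and the system is AT at \(\mm\).
\end{proof}

\subsection{The Hahn-like system}

The Bernstein transform does not commute with multiplication by the variable,
so Theorem~\ref{thm:Jacobi} does not transfer directly. Near the diagonal we
use Theorem~\ref{thm:det}. For two weights we use a second contiguous
relation.

\begin{theorem}[The AT property on the lattice]
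\label{thm:Hahn}
Assume \eqref{P}, and let \(N\) be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every \(q\), the Hahn-like system is AT at every near-diagonal
multi-index.
\item For \(q=2\), it is an AT system, and hence perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the standard labelling and put \(g_{n,p}=\Bern f_{n,p}>0\).

(i) Condition \eqref{P} implies \eqref{eq:normal}. By \eqref{eq:flag}, the
factorial moments of \(g_{n,n+1}\), for \(n<d\), are \(H_N\) times an element of
\(\mathcal R_{\mm}\). Factorial moments determine a sequence on
\(\{0,\ldots,N\}\). Hence Theorem~\ref{thm:det} and \eqref{eq:T} place
\(g_{n,n+1}\) in the discrete space \(L_{\mm}\). The Bernstein kernel
\(\binom Nk(1-x)^N(x/(1-x))^k\) is TP. By Theorem~\ref{thm:Jacobi} and
Cauchy--Binet, so is \(g_{n,n+1}(k)\), and (i) follows.

(ii) Fix \(M\) and write \(b=b_{M+1}\), \(b'=b_{M+2}\), and \(C=N+b+b'-a_1\). By
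\eqref{eq:ba}, \(b'>a_1\), and so \(C>0\). We claim that
\begin{equation}
 g_{1,M+2}=\frac{b}{a_0C}\,(k+a_0)\,g_{0,M+1}
 +\frac{(N+b')(b'-a_1)}{Cb'}\,g_{1,M+3}.
 \label{eq:discrete-contiguous}
\end{equation}
For \(0\le r\le N\), divide all factorial moments of order \(r\) by that of
\(g_{0,M+1}\). The sequences \(g_{1,M+2}\), \(g_{1,M+3}\), and
\((k+a_0)g_{0,M+1}\) then give, respectively,
\[
 \frac{b(r+a_0)}{a_0(r+b)},\qquad
 \frac{bb'(r+a_0)}{a_0(r+b)(r+b')},\qquad
 (r+a_0)\Bigl(1+\frac{(N-r)(r+a_1)}{(r+b)(r+b')}\Bigr).
\]
So \eqref{eq:discrete-contiguous} reduces to the identity
\[
 (r+b)(r+b')+(N-r)(r+a_1)=C(r+b')-(N+b')(b'-a_1).
\]

Now take \(x=k+a_0>0\) as the variable, and put
\(F^M_{2\ell+i}=x^\ell g_{i,i+M+1}\) for \(i\in\{0,1\}\). The Bernstein
transform of the first relation in \eqref{eq:contiguous}, together with
\eqref{eq:discrete-contiguous}, gives \eqref{eq:periodic} with
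\begin{equation}
 \sigma_0^M=\frac{a_0}b,\qquad \epsilon_0^M=1-\frac{a_0}b,\qquad
 \sigma_1^M=\frac b{a_0C},\qquad
 \epsilon_1^M=\frac{(N+b')(b'-a_1)}{Cb'} .
 \label{eq:Hahn-coefficients}
\end{equation}
Here \(1/S_M=C=N+\beta_1+\beta_2+M+1-A_2\), so Lemma~\ref{lem:TP} applies.
Finally, \(g_{0,1}=v_1\), and \(g_{1,2}\) is a combination of \(v_1\) and
\(v_2\). As \(m_1\ge m_2\), the functions \(F_n^0\) with \(n\in I_{\mm}\) lie in
\(L_{\mm}\). This proves (ii).
\end{proof}

\begin{corollary}[Zeros]
Assume \eqref{P}. In the Hahn-like case let \(d\le N\), and let \(\mm\) be
near-diagonal if \(q\ge3\). In the Jacobi-like case let \(\mm\) be arbitrary.
The type-II polynomial \(P_{\mm}\) has \(d\) simple zeros in \((0,N)\) or in
\((0,1)\), respectively. If \(\mm+\ee_j\) satisfies the same hypotheses, the
zeros of \(P_{\mm}\) and \(P_{\mm+\ee_j}\) strictly interlace.
\end{corollary}

\begin{proof}
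If the system is AT at \(\mm\), a nonzero function orthogonal to \(L_{\mm}\) has
at least \(d\) sign changes; see \cite[Chapter~V]{GK} for the lattice case.
This locates the zeros. It also applies to every nontrivial real combination
of \(P_{\mm}\) and \(P_{\mm+\ee_j}\). Such a combination has degree at most
\(d+1\), so it has no multiple real zero. The Wronskian of the two polynomials
therefore has no real zero, and the zeros interlace.
\end{proof}

\subsection{The Laguerre-I-like and Meixner-II-like limits}

For these two systems we read \eqref{P} with \(\beta_q=+\infty\). A limit of TP
kernels need only be TN, but the inequalities \eqref{eq:moves} restore
strictness.

\begin{proposition}[Confluent AT systems]
\label{prop:confluent}
Under \eqref{P}, the Laguerre-I-like weights form an AT system on
\((0,\infty)\) for every \(q\). For \(q=2\), the Meixner-II-like weights form an
AT system on \(\Nzero\).
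\end{proposition}

\begin{proof}
Use the standard labelling, and call \(B\) the parameter that tends to
infinity. Exactly one of any \(q\) consecutive \(b_p\) contains \(B\).

For the Laguerre-I-like limit, rescale the densities to the variable \(Bx\).
This divides \(\sigma_{q-1}^M\) in \eqref{eq:Jacobi-coefficients} by \(B\). One
rescaled beta density in \(f_{n,p}\) tends to a gamma density, and its product
with its variable is uniformly bounded. By bounded convergence in the
multiplicative convolution, each \(F_n^M\) has a positive pointwise limit. For
the Meixner-II-like limit, take \(N\sim\tau B\) in
\eqref{eq:Hahn-coefficients}. Then \(g_{n,p}\) tends to a positive Poisson
mixture, as in \cite[Theorem~7.1]{Manas}.

In both cases all the coefficients converge, and every \(\epsilon_i^M\) has a
positive limit. The limit of \(\sigma_i^M\), \(0\le i<q\), vanishes only when
\(b_{i+M+1}\) contains \(B\). For fixed \(i\) it is thus positive for infinitely
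many \(M\). The inequalities \eqref{eq:moves} pass to the limit. We use the
first one to wait for a level at which the required \(\sigma\) is positive, and
the second one to make the replacement. As in Lemma~\ref{lem:TP}, the limit of
\(F^0\) is TP.

In the limit of \eqref{eq:flag}, the factor \(B/(r+B)\), if present, becomes
one. Partial fractions again express \(F^0_{j-1}\) through the first \(j\)
weights. The proof ends as in Theorem~\ref{thm:Jacobi}.
\end{proof}

\section{Sharpness}
\label{sec:sharp}

We now show that the restrictions on \(q\) and \(\mm\) in
Theorem~\ref{thm:Hahn} cannot be dropped. We then examine the necessity of
\eqref{P}.

\subsection{Failure of perfectness}

In both examples below, the separation and nonvanishing hypotheses of
\cite[Theorem~4.6]{Manas} hold at every near-diagonal multi-index.

\begin{theorem}[Non-normal multi-indices]
\label{thm:failure}
\leavevmode
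\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(q\ge3\), let the \(A_h>0\) be arbitrary, and let
\(N>\binom{q+1}2+\sum_hA_h\). There are \(\beta_j>\max_hA_h\), with
\(\beta_i-\beta_j\notin\Z\) for \(i\ne j\), such that \((2,2,1,\ldots,1,0)\) is
not normal for the Hahn-like system. These parameters satisfy \eqref{P}.
\item Let \(q=2\) and \(N\ge4\). There are parameters with
\(\beta_2-\beta_1\notin\Z\) for which every near-diagonal multi-index is normal
for the Hahn-like system but \((1,3)\) is not. Such parameters also exist for
the Jacobi-like system.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put \(\beta_j=t+(q-j)/q\) with \(t>\max_hA_h\). Apply
Corollary~\ref{cor:adjacent} with \(\mm=(2,2,1,\ldots,1)\), \(j=q\), and
\(s=0\). The nodes are \(t\), \(\beta_1+1\), and \(\beta_2+1\). Up to sign,
\[
 G(c)=\frac{(c)_{q+1}}{(N+c)\prod_h(c-A_h)}=1+\frac\kappa c+O(c^{-2}),
 \qquad \kappa=\binom{q+1}2+\sum_hA_h-N<0 .
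\]
As \(t\to\infty\), the second divided difference is asymptotic to
\(\kappa t^{-3}<0\). As \(t\downarrow\max_hA_h\), its term
\(G(t)/((\beta_1+1-t)(\beta_2+1-t))\) tends to \(+\infty\), while the other two
terms stay bounded. Hence it vanishes for some \(t\).

(ii) Apply Corollary~\ref{cor:adjacent} with \(\mm=(2,3)\), \(j=1\), and
\(s=1\). The multi-index \((1,3)\) is not normal exactly when
\[
 \frac{G(\beta_1+1)}{G(\beta_2+2)}
 =\frac{(\beta_1+1)_4}{(\beta_2+2)_4}\,
 \frac{(N+\beta_2+1)_2}{(N+\beta_1)_2}
 \prod_{h=1}^2\frac{(\beta_2+1-A_h)_2}{(\beta_1-A_h)_2}=1 .
\]
Take \(\beta_1=1\), \(A_2=n+\frac13\), and \(\beta_2=n+\frac23\), with an
integer \(n\ge2\). For \(A_1=\frac12\) the quotient is \(O(n^{-2})\), so we can
fix \(n\) for which it is less than one. As \(A_1\uparrow1\) it tends to
\(+\infty\). It therefore equals one for some \(A_1\in(\frac12,1)\), and
\eqref{eq:normal} holds there for all \(\mm\). In the Jacobi-like case the
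factor containing \(N\) is absent, and the same argument applies.
\end{proof}

\begin{remark}[Generic perfectness]
The Hahn-like system is nevertheless perfect, for all \(N\), for almost every
choice of parameters. Each \(\det\mathcal M_{\mm}\) is a rational function of
the parameters. When \(A_h=\beta_h\) for all \(h\), the weights are multiples of
\(\Gamma(k+\beta_j)/k!\). These are multiple Hahn weights, and they form an AT
system if the differences of the \(\beta_j\) are not integers \cite{ACVA}. So
none of these countably many rational functions vanishes identically.
\end{remark}

\subsection{Necessity of the parameter condition}

For two weights, the failure of \eqref{P} either violates \eqref{eq:normal} or
produces a nonreal zero of a Gauss function. Such zeros were counted in
\cite{Runckel}; we include the short argument that is needed here.

\begin{theorem}[Characterization of the AT domain]
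\label{thm:necessity}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For \(q=2\) the following are equivalent: condition \eqref{P} holds; the
Jacobi-like weights form an AT system; the Hahn-like weights form an AT system
for every \(N\).
\item Let \(q\ge3\), let \(A_{(q)}-A_{(1)}\le1\), and let \(\beta_j\ne A_h\) for
all \(j,h\). Then the Jacobi-like weights form an AT system if and only if
\eqref{P} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency was proved in Section~\ref{sec:AT}.

(i) Assume either AT property. Label the parameters so that \(A_1\le A_2\) and
\(\beta_1\le\beta_2\). Then \(\delta_j=\beta_j-A_j>0\) for \(j=1,2\). By
Theorem~\ref{thm:det}, \(\beta_1\ne\beta_2\), and \(\lambda=A_2-\beta_1\) is not
a positive integer. Condition \eqref{P} reduces to \(\lambda<1\). Suppose that
\(\lambda>1\).

We have \((N+1)v_j(\lfloor Nx\rfloor)\to\omega_j(x)\) by
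\cite[Theorem~3.3]{Manas}. So under either hypothesis, for every \(\mm\), the
determinant of the functions \(x^\ell\omega_j\) at increasing points does not
take both signs. Letting the points coalesce, their Wronskian does not change
sign on \((0,1)\).

\emph{A nonreal pole.} The convolution of two beta densities gives
\(\omega_j=c_jx^{A_1-1}(1-x)^{\delta_1+\delta_2}\Phi_j(x)\), where \(c_j>0\) and
\begin{align*}
 \Phi_1(x)&=\int_0^1(u+(1-u)x)^{\lambda-1}u^{\delta_1}(1-u)^{\delta_2-1}\dd u,\\
 \Phi_2(x)&=\int_0^1(u+(1-u)x)^{\lambda}u^{\delta_1-1}(1-u)^{\delta_2}\dd u .
\end{align*}
Both functions are analytic off \((-\infty,0]\), extend continuously to the
closed upper half-plane, and are positive on \([0,\infty)\).

On the real axis, \(\Phi_2=p+e^{i\pi\lambda}p'\) with \(p>0\) and \(p'\ge0\). As
\(\lambda\notin\Z\), these values are nonzero and lie in a sector of opening
less than \(\pi\). On a large upper semicircle \(\Phi_2\sim cx^\lambda\) with
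\(c>0\), so the argument increases there by \(\pi\lambda+o(1)\). Since
\(\lambda>1\), the argument principle gives a zero of \(\Phi_2\) in the open
upper half-plane.

The vector \((\omega_1,\omega_2)\) solves a first-order linear differential
system whose only finite singular points are \(0\) and \(1\)
\cite[Proposition~2.5]{Wolfs}. Hence \(\Phi_1\) does not vanish at that zero,
and \(R=\Phi_1/\Phi_2\) has a pole in the upper half-plane.

\emph{Behaviour at the origin.} Put \(\alpha=\lambda+\delta_1\). For
\(x=-t+i0\), only the range \(u<t/(1+t)\) contributes to the imaginary parts.
With \(\mathrm B\) the beta function, as \(t\downarrow0\),
\[
 \operatorname{Im}\Phi_1\sim-\sin(\pi\lambda)\,
 \mathrm B(\lambda,\delta_1+1)\,t^\alpha,\qquad
 \operatorname{Im}\Phi_2\sim\sin(\pi\lambda)\,
 \mathrm B(\lambda+1,\delta_1)\,t^\alpha .
\]
The signs are opposite, so
\(\mu(t)=-\pi^{-1}\operatorname{Im}R(-t+i0)\sim\kappa t^\alpha\) with
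\(\kappa\ne0\). By Cauchy's formula on a small slit disc of radius \(\eta\), the
difference \(R(x)-\int_0^\eta\mu(t)(x+t)^{-1}\dd t\) is analytic at zero. For
integers \(n>\alpha\), it follows that
\[
 s_n(x)\coloneqq\frac{(-1)^nR^{(n)}(x)}{\kappa\,n!}
 \sim x^{\alpha-n}\int_0^\infty\frac{t^\alpha\dd t}{(1+t)^{n+1}},
 \qquad x\downarrow0 .
\]
Fix an integer \(\nu>\alpha\), and put
\(\mathcal D_n(x)=\det[s_{\nu+i+j}(x)]_{0\le i,j<n}\). The integrals above with
indices \(\nu+i+j\) form a positive definite Hankel matrix. Therefore
\(\mathcal D_n(x)>0\) for small \(x>0\).

\emph{The contradiction.} Take \(\mm=(n,m)\) with \(m=\nu+n-1\), and divide the
corresponding functions by \(\omega_2\). Up to a nonzero constant, the
Wronskian of \(1,\ldots,x^{m-1},R,\ldots,x^{n-1}R\) is
\(\det[R^{(m+i-j)}/(m+i-j)!]_{0\le i,j<n}\). Reversing the columns shows that
it is a nonzero constant multiple of \(\mathcal D_n\). Hence
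\(\mathcal D_n\ge0\) on \((0,1)\).

Each \(\mathcal D_n\) is analytic and not identically zero. So there is
\(x_0\in(0,1)\) with \(\mathcal D_n(x_0)>0\) for all \(n\). By Hamburger's
theorem, \(s_{\nu+l}(x_0)=\int y^l\dd\varrho(y)\) for a positive measure
\(\varrho\) on the real line. Its support is compact, since these Taylor
coefficients grow at most exponentially. Near \(x_0\), therefore,
\[
 R(x)=\text{a polynomial}
 +\kappa(x_0-x)^\nu\int\frac{\dd\varrho(y)}{1-y(x_0-x)} .
\]
The right-hand side is analytic in the upper half-plane. This contradicts the
pole found above.

(ii) Assume the AT property. The \(\beta_j\) are distinct by
Theorem~\ref{thm:det}. Label the parameters so that \(A_1\le\cdots\le A_q\) and
\(\beta_q=\min_j\beta_j\). Then \(\beta_q>A_1\ge A_q-1\). If \eqref{P} fails,
we have \(A_n<\beta_q<A_{n+1}\) for some \(1\le n\le q-2\).

Take \(\mm=\ee_1+\cdots+\ee_{n+1}\), so that \(m_q=0\). By partial fractions,
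\(L_{\mm}\) contains functions \(\phi_0,\ldots,\phi_n\) with Mellin transforms
\[
 \int_0^1x^r\phi_i(x)\dd x
 =\prod_{h\le i}(r+A_h)\prod_{h=1}^q
 \frac{\Gamma(r+A_h)}{\Gamma(r+\beta_h+m_h)} .
\]
For \(i<n\), the rightmost pole is \(-A_{i+1}\), and its order is
\(\nu_i=\#\{h>i:A_h=A_{i+1}\}\). For \(i=n\), there is no pole to the right of
\(-A_{n+1}\). Each \(\phi_i\) is a Meijer \(G\)-function, given on \((0,1)\) by
its residue series \cite[\S16.17]{DLMF}. Thus, as \(x\downarrow0\),
\[
 \phi_i\sim c_ix^{A_{i+1}-1}\log^{\nu_i-1}(1/x)\quad(i<n,\ c_i\ne0),\qquad
 \phi_n=O(x^{A_{n+1}-1-\varepsilon})\quad(\varepsilon>0).
\]
In particular, \(\phi_{i+1}=o(\phi_i)\) for every \(i<n\).

The Mellin integral of \(\phi_n\) converges at \(r=-\beta_q\) and vanishes
there, so \(\phi_n\) changes sign. Now add successively small multiples of
\(\phi_{n-1},\ldots,\phi_0\), with suitable signs. Each addition preserves the
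existing sign changes and creates one more near zero. The result is an element
of \(L_{\mm}\) with \(n+1=d\) sign changes, contrary to the AT property.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Near the diagonal, normality of the Hahn-like system and of its four
unreflected limits is decided by the product formulas of
Theorem~\ref{thm:det} and Corollary~\ref{cor:limits}. The Hahn-like type-I
components are explicit at every normal near-diagonal multi-index, including
those with coincident poles.

Away from the diagonal, the continuous and discrete systems behave
differently. On the domain \eqref{P}, the Jacobi-like and Laguerre-I-like
systems are AT systems for any number of weights. For \(q\ge2\), the Hahn-like
system is perfect on the whole of this domain, for all \(N\), if and only if
\(q=2\). For two weights, \eqref{P} is exactly the AT domain of the Jacobi-like
system and of the Hahn-like systems taken over all \(N\).

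For \(q\ge3\), we have not determined the Jacobi-like AT domain outside the
range of Theorem~\ref{thm:necessity}(ii), nor the set of parameters for which
the Hahn-like weights form an AT system. Off-diagonal multi-indices of the
other families in the scheme are not treated here.

\end{document}
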